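\documentclass[10pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\nb}{\bar n}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\su}{\mathfrak{su}}

\begin{document}

\begin{center}
{\Large\bf Exact and deterministic entanglement reciprocation with lambda atoms, up to the capacity of the cavity fields}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine how much entanglement Raman-coupled atoms can deposit in two undriven cavities prepared in coherent states, and later recover, with no error and no postselection. Let $p_*$ be the largest photon number probability of the coherent state. Then $k$ e-bits can be reciprocated in this way if $2^kp_*<1$, and cannot if $2^kp_*>1$. For one e-bit the threshold is a mean photon number $\nb=\ln 2$. A displacement and a photon count then suffice to read each field, and every count is a success. For degenerate ground levels we give a closed-form scheme with two atomic passes, valid for all $\nb\ge\pi/4$. In that case we also prove that an exact deposit of $k$ e-bits needs $k+1$ passes per cavity, and that $k+1$ are enough when $2^{k+1}p_*\le 1$.
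\end{abstract}

\section{Introduction}

A node of a quantum network must accept entanglement from travelling qubits, keep it, and hand it back. When the memory consists of two cavity fields that start in coherent states, the round trip is called entanglement reciprocation. It was introduced by Lee, Paternostro, Kim and Bose \cite{lee06}, who used resonant atoms, large amplitudes $\alpha$ and postselection. A dispersive version \cite{kerr06} deposits $k$ e-bits with $k$ atomic passes per cavity, provided that $\alpha\gg1/\sin(\pi/2^k)$. Zhou and Yang \cite{yang06} added classical driving fields and postselected the retrieval. Ballester \cite{ballester09} showed that the resonant scheme can be made deterministic in the limit of large amplitude and long interaction time.

Our starting point is the scheme of Louren\c co and Vidiella-Barranco \cite{lvb08}, which uses far detuned lambda atoms and does not drive the cavities. Two of its four atomic outcomes leave exactly one e-bit in the fields, and the other two approach one e-bit for large $\alpha$. Retrieval is conditioned on projecting both fields onto coherent states. For degenerate ground levels and an interaction lasting half a period, the exact deposit has probability $(1-e^{-4\nb})/2$ and the projection has probability $(1-e^{-4\nb})/4$, where $\nb=\alpha^2$.

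None of these coherent-state schemes is both exact and deterministic at finite, nonzero amplitude. Other resources lead to different problems. Resonant exchange with an empty cavity can swap atomic states exactly into Fock states \cite{marvian26}, and driven oscillators support accurate approximate transfers \cite{leghtas13,hastrup22,liu24}. Here we keep the photon-number-conserving interaction and the undriven deposit of \cite{lvb08}, and we allow operations on the atoms between passes. With $p_*$ the largest photon number probability of $\ket\alpha$, we prove the following.
\begin{enumerate}
\item[(i)] For any splitting of the ground levels, $k$ e-bits can be reciprocated with unit fidelity and unit probability if $2^kp_*<1$. No protocol does so if $2^kp_*>1$. The threshold is $\nb=\ln2$ for one e-bit, and $\nb\sim4^k/2\pi$ for large $k$.
\item[(ii)] One e-bit needs a single atom per cavity in each direction, and each field is read by one displacement and one photon count. For degenerate levels and $\nb\ge\pi/4$, two passes with elementary parameters suffice.
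\item[(iii)] For degenerate levels and $2^{k+1}p_*\le1$, the least number of passes per cavity in an exact deterministic deposit of $k$ e-bits is $k+1$. With $k$ passes, the number used in \cite{kerr06,lvb08}, the task is impossible at every amplitude.
\end{enumerate}

The quantity $1/p_*$ is known from the resource theory of coherence, where it governs exact distillation from a pure state by arbitrary incoherent operations \cite{zhu17,regula18}. We show that finitely many passes of the physical interaction reach it, although a coherent state has infinitely many Fock components, and that everything deposited can be recovered.

Section 2 fixes the model. Sections 3 and 4 treat deposit and retrieval, Section 5 proves the matching limits, and Section 6 concludes. The existence proof for an arbitrary level splitting is in the Appendix.

\section{Model}

Each of two sites, $a$ and $b$, holds a lossless cavity in the state
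\[
\ket\alpha=\sum_{n\ge0}c_n\ket n,\qquad c_n=\sqrt{p_n},\qquad p_n=e^{-\nb}\,\frac{\nb^{\,n}}{n!},\qquad \alpha>0 .
\]
The distribution $p_n$ is unimodal. Its maximum $p_*=p_{\lfloor\nb\rfloor}$ decreases strictly with $\nb$, equals $e^{-\nb}$ for $\nb\le1$, and behaves as $(2\pi\nb)^{-1/2}$ for large $\nb$.

The atoms have ground states $\ket0,\ket1$ separated by $\delta$, with couplings $g_1,g_2$ to an upper level detuned by $\Delta$. We set $\hbar=1$ and take as our model the effective Hamiltonian of \cite{lvb08},
\[
H_e=\omega\hat n-\frac{g_1^2}{\Delta}\hat n\ket0\bra0+\Big[\delta-\frac{g_2^2(1+\varepsilon)}{\Delta}\hat n\Big]\ket1\bra1+\lambda\hat n\sigma_x ,
\]
where $\hat n$ is the photon number, $\varepsilon=\delta/\Delta$ and $\lambda=-g_1g_2(2+\varepsilon)/2\Delta\ne0$. A known rotation $e^{iu\hat n}$ of the field commutes with $H_e$, and we always absorb it in the phase reference of the cavity. What remains is
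\begin{equation}\label{ham}
H=\hat n(\lambda\sigma_x+\mu\sigma_z)-\frac\delta2\sigma_z,\qquad \mu=\frac{g_2^2(1+\varepsilon)-g_1^2}{2\Delta}.
\end{equation}

A \emph{pass} is the evolution $e^{-iHt}$ of one atom with its cavity for a chosen time $t$. Between passes we allow gates and measurements on the atoms of a site. A \emph{sequence} is a finite product of passes and atomic gates, so it has the form
\begin{equation}\label{seq}
U=\sum_n\ket n\bra n\otimes U_n .
\end{equation}
Since $\sigma_yH\sigma_y=-H$, passes with negative $t$ are available. As $H$ is also real, the inverse $U^\dagger$ and the complex conjugate $U^*$ are sequences with the same number of passes as $U$.

In the degenerate case $\delta=0$, a change of atomic basis and of phase reference turns a pass into
\begin{equation}\label{cr}
C(\theta)=\ket0\bra0+e^{i\theta\hat n}\ket1\bra1,\qquad \theta=2t\sqrt{\lambda^2+\mu^2}.
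\end{equation}
This is also the dispersive interaction of \cite{kerr06}, so our results for $\delta=0$ apply there too.

The input is $k\ge1$ atomic Bell pairs, that is, $\ket{\Phi_d}=d^{-1/2}\sum_j\ket j\ket j$ with $d=2^k$. During the deposit the fields are touched only by passes. All atoms are then measured or discarded, leaving the fields and a classical record. The retrieval uses fresh atoms, unentangled between the sites, and may include local measurements of the fields, as in \cite{lee06,lvb08}. We call the reciprocation \emph{exact} if the fresh atoms end in $\ket{\Phi_d}$ with probability one.

\section{Atom-field entanglement transfer}

We work at one site, since the two sites will act independently. Let $U$ be an operation of the form (\ref{seq}) on $k$ atoms, and write $\ket0$ for their joint state $\ket{0\dots0}$. Put $\ket{\phi_n}=U_n\ket0$ and $\Pi_n=\ket{\phi_n}\bra{\phi_n}$. We call $U$ \emph{balanced} if
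\begin{equation}\label{bal}
\sum_n p_n\Pi_n=\frac Id .
\end{equation}
This says precisely that
\begin{equation}\label{V}
V=\sqrt d\,\sum_n c_n\ket n\bra{\phi_n}
\end{equation}
is an isometry from the atomic space into the field.

A balanced operation gives a deterministic deposit. Applied to the cavity and $k$ auxiliary atoms in $\ket0$, the operation $U^*$ prepares
\[
\sum_nc_n\ket n\ket{\phi_n^*}=(V\otimes I)\ket{\Phi_d}.
\]
Bell measurements between the auxiliary and the incoming atoms then teleport \cite{bennett93} any input $\ket\psi$ to the field state $V\sigma\ket\psi$. Here $\sigma$ is a known product of Pauli matrices, which is undone after retrieval. By linearity the same holds for an entangled input. The two fields therefore end in $(V\sigma_a\otimes V\sigma_b)\ket{\Phi_d}$, which holds exactly $k$ e-bits for every outcome.

For $k=1$ no auxiliary atom is needed. We apply $U^\dagger$ to the incoming atom and measure it. Outcome $0$ acts on the input as $V/\sqrt2$. Outcome $1$ acts as $V'/\sqrt2$, where $V'$ is built from the vectors $U_n\ket1$. Their projectors are $I-\Pi_n$, so they also satisfy (\ref{bal}). Everything below holds for $V'$ if the retrieving atom starts in $\ket1$ instead of $\ket0$.

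It remains to solve (\ref{bal}). In the Appendix we prove that \emph{for every $\delta$ and $\mu$, a balanced sequence on $k$ atoms exists whenever $dp_*<1$}. For $\delta=0$ there are two short constructions, which we give now.

\subsection*{One e-bit with two passes}

For $d=2$ write $\Pi_n=(I+\mathbf b_n\cdot\boldsymbol\sigma)/2$, so that (\ref{bal}) reads $\sum_np_n\mathbf b_n=0$. The pass $C(\theta)$ turns the Bloch vector about $z$ by the angle $n\theta$. Consider the following sequence. Bring the atom to the equator at azimuth $\gamma$, apply $C(\tau)$, rotate by $\eta$ about the $y$ axis in the sense that carries $x$ towards $z$, and apply $C(\theta)$. With $\xi_n=n\tau+\gamma$ the result is
\begin{align*}
b_n^z&=\sin\eta\,\cos\xi_n,\\
b_n^x+ib_n^y&=e^{in\theta}\big[\cos^2(\eta/2)\,e^{i\xi_n}-\sin^2(\eta/2)\,e^{-i\xi_n}\big].
\end{align*}
The averages follow from
\[
\chi(u)=\sum_np_ne^{inu}=\exp[\nb(e^{iu}-1)].
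\]
Set $s=\nb\sin\tau$. Then $\chi(\tau)$ has phase $s$, and $\chi(\theta+\tau)/\chi(\theta-\tau)=\exp(2ise^{i\theta})$. Both averages therefore vanish if
\[
\cos(\gamma+s)=0,\qquad \tan^2(\eta/2)=e^{-2s\sin\theta}\,e^{2i(\gamma+s\cos\theta)} .
\]
These equations are solved by
\begin{equation}\label{two}
s=\frac{\pi}{2(1-\cos\theta)},\quad \sin\tau=\frac s{\nb},\quad \gamma=-s\cos\theta,\quad \tan\frac\eta2=e^{-s\sin\theta}.
\end{equation}
Thus \emph{every pass $C(\theta)$ with $\nb(1-\cos\theta)\ge\pi/2$ can be completed to a balanced sequence by one further pass}. As $\nb$ grows, the admissible $\theta$ fill almost the whole period. For $\theta=\pi$ we get
\begin{equation}\label{twopi}
\gamma=\frac\pi4,\qquad\eta=\frac\pi2,\qquad \tau=\arcsin\frac{\pi}{4\nb},
\end{equation}
which is valid for all $\nb\ge\pi/4\approx0.785$. We will see that no scheme works below $\ln2\approx0.693$.

\subsection*{Many e-bits with one extra pass}

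Let $M=2^m$ and $\zeta=e^{2\pi i/M}$. We use the familiar binary readout of the photon number \cite{haroche92}. Prepare $m$ atoms in $(\ket0+\ket1)/\sqrt2$ and give them passes with angles $\pi,\pi/2,\dots,2\pi/M$. For $n$ photons this register ends in $M^{-1/2}\sum_l\zeta^{nl}\ket l$, which an atomic Fourier transform maps to $\ket{r}$ with $r=n\bmod M$.

Now apply to other atoms any gate controlled by $r$, and measure the register in the Fourier basis. Outcome $l$ contributes the factor $M^{-1/2}\zeta^{-l\hat n}$, a known rotation of the field. Hence any operation (\ref{seq}) in which $U_n$ depends only on $n\bmod M$ can be realized deterministically with $m$ passes.

Let $q_r=\sum_{n\equiv r}p_n$. By unimodality each set $\{n:p_n>h\}$ with $h>0$ is an interval of integers. If it has $L(h)$ elements, at most $L(h)/M+1$ of them lie in one residue class. Integrating over $0<h<p_*$ gives
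\begin{equation}\label{q}
q_r\le\frac1M+p_* .
\end{equation}

By the Schur--Horn theorem \cite{horn54}, any $M$ numbers in $[0,1]$ with integer sum $d$ form the diagonal of a projector of rank $d$. Suppose that all $q_r\le1/d$, and apply the theorem to the numbers $dq_r$. Write the projector as $TT^\dagger$, with $T$ an $M\times d$ matrix and $T^\dagger T=I$. The rows of $T$ are $\sqrt{dq_r}\,\bra{\phi_r}$ for some unit vectors $\phi_r$, and
\begin{equation}\label{frame}
\sum_{r}q_r\ket{\phi_r}\bra{\phi_r}=\frac Id .
\end{equation}
Taking $\phi_n=\phi_{n\bmod M}$ solves (\ref{bal}). In view of (\ref{q}), \emph{if $dp_*<1$, then $k$ e-bits can be deposited exactly with}
\begin{equation}\label{m}
m=k+\Big\lceil\log_2\frac1{1-dp_*}\Big\rceil
\end{equation}
\emph{passes per cavity. In particular $m=k+1$ if $2dp_*\le1$.} The angles of the passes add up to less than $2\pi$ for every $k$.

\section{Field-atom entanglement transfer}

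Suppose that a cavity holds $V\ket\psi$. We bring $k$ fresh atoms in the state $\ket0$ and apply $U$. The joint state becomes $W\ket\psi$, where
\begin{equation}\label{W}
W=\sqrt d\,\sum_nc_n\ket n\otimes\Pi_n .
\end{equation}
By (\ref{bal}),
\begin{equation}\label{yes}
\bra\alpha W=\sqrt d\,\sum_np_n\Pi_n=\frac I{\sqrt d}.
\end{equation}
The projection onto $\ket\alpha$ used in \cite{lee06,lvb08} thus returns $\ket\psi$ exactly, but only with probability $1/d$. We now show that the remaining events can be kept as well.

\subsection*{One e-bit by photon counting}

The field can be projected onto $\ket\alpha$ by applying the displacement $D(-\alpha)$ and finding no photons. If $j$ photons are counted instead, the atom is left in $L_j\ket\psi$, with
\[
L_j=\sqrt2\,\sum_nt_{jn}c_n\Pi_n,\qquad t_{jn}=\bra jD(-\alpha)\ket n .
\]
The numbers $t_{jn}$ are real because $\alpha$ is real, so $L_j$ is Hermitian. Also $\sum_nt_{jn}c_n=\bra jD(-\alpha)\ket\alpha=0$ for $j\ge1$, so these $L_j$ are traceless. Consequently
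\begin{equation}\label{Lj}
L_0=\frac I{\sqrt2},\qquad L_j=\mathbf w_j\cdot\boldsymbol\sigma,\qquad \mathbf w_j=\frac1{\sqrt2}\sum_nt_{jn}c_n\mathbf b_n\in\mathbb R^3\quad(j\ge1).
\end{equation}
The count $j\ge1$ has probability $|\mathbf w_j|^2$, whatever the stored state. Its only effect is a rotation by $\pi$ about the known axis $\mathbf w_j$, which one pulse undoes. For the sequence (\ref{two}) the axes are elementary functions, since
\[
\sum_nt_{jn}c_ne^{inu}=\bra jD(-\alpha)\ket{\alpha e^{iu}}=\chi(u)\,\frac{[\alpha(e^{iu}-1)]^j}{\sqrt{j!}} .
\]

Finally, $2p_*<1$ is equivalent to $\nb>\ln2$. We conclude that \emph{for every $\nb>\ln2$ and every $\delta$, one e-bit is reciprocated exactly using passes, single-atom rotations, atomic detection, and one displaced photon count per cavity.}

\subsection*{Any number of e-bits}

For general $d$ we use the two-outcome projective measurement $\{\ket\alpha\bra\alpha,\,I-\ket\alpha\bra\alpha\}$ of \cite{lee06}, and we keep the field after a negative answer. Up to displacements this is a nondestructive test for the vacuum, for which an implementation with a lambda atom was proposed in \cite{oi13}. The argument adapts Watrous's quantum rewinding \cite{watrous09}.

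Define the isometry $Y=\ket\alpha\otimes I$ and the projector $\Pi=\sum_n\ket n\bra n\otimes\Pi_n$. By (\ref{yes}) we may write
\[
W=\frac1{\sqrt d}\,Y+\sqrt{1-\frac1d}\;N,\qquad Y^\dagger N=0,\qquad N^\dagger N=I .
\]
A negative answer leaves the state $N\ket\psi$, so no information about $\psi$ has been lost. From $\Pi Y=W/\sqrt d$ and $\Pi W=W$ we get $\Pi N=\sqrt{1-1/d}\;W$. The reflection
\[
R=2\Pi-I=U\,(2\ket0\bra0-I)\,U^\dagger
\]
needs only passes and atomic operations, and it satisfies
\begin{equation}\label{rew}
RN=\frac{2\sqrt{d-1}}d\,Y+\Big(1-\frac2d\Big)N .
\end{equation}

After each negative answer we apply $R$ and test again. By (\ref{rew}), a positive answer leaves exactly $\ket\alpha\ket\psi$, and a negative one leaves $N\ket\psi$ once more. The probability that the first $\ell$ tests all fail is $(1-1/d)(1-2/d)^{2\ell-2}$. The procedure therefore stops with probability one, after $1+d/4$ tests on average. For $d=2$ it never takes more than two.

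Running it at both sites, we find that \emph{$k$ e-bits are reciprocated exactly whenever $2^kp_*<1$, for every $\delta$.} The sites do not need to communicate, and each cavity is returned to its coherent state.

For the construction (\ref{frame}) a single, more demanding, measurement can replace the repeated tests. Let $\ket{C_r}=q_r^{-1/2}\sum_{n\equiv r}c_n\ket n$. Write $n\bmod M$ into $m$ fresh atoms, and measure the field in the orthonormal basis $M^{-1/2}\sum_r\zeta^{rl}\ket{C_r}$ of the span of the $\ket{C_r}$, in the manner of teleportation for rotation codes \cite{grimsmo20}. Outcome $l$ acts on $\psi$ as $M^{-1/2}\sum_r\zeta^{-rl}\sqrt{dq_r}\,\ket r\bra{\phi_r}$. By (\ref{frame}) this is proportional to an isometry, so an atomic gate recovers $\psi$.

\section{Limits on entanglement reciprocation}

We now allow much more than was used above. The deposit may be adaptive, and may consume any amount of atomic entanglement and classical communication. The retrieval may use any local operations on atoms and fields, together with classical communication.

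Discarding a system is equivalent to measuring it and ignoring the result. We may therefore assume that the deposit ends in a pure two-field state $\Psi_x$ with probability $P_x$, where $x$ is the record. In the same way we may assume that the retrieval ends in pure states of the output atoms.

\subsection*{The number of e-bits}

For a pure bipartite state let $\Lambda_\ell$ be the sum of the $\ell$ largest eigenvalues of either reduced state. It is the largest expectation of a local projector of rank $\ell$, and is thus convex in the reduced state. A measurement at one site leaves the average reduced state at the other unchanged. Hence the average of $\Lambda_\ell$ cannot decrease during retrieval. This is Vidal's monotonicity \cite{vidal99}.

Let $\rho_x$ be the reduced state of cavity $a$ in $\Psi_x$. Every step of the deposit commutes with its photon number, so
\begin{equation}\label{cons}
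\sum_xP_x\bra n\rho_x\ket n=p_n .
\end{equation}
Take a set $S$ of $\ell<d$ photon numbers, with total probability $p(S)$. By (\ref{cons}) the average of $\Lambda_\ell$ is at least $p(S)$ after the deposit, and therefore also at the end.

Suppose that $\ket{\Phi_d}$ is delivered with heralded probability $P$. This state has $\Lambda_\ell=\ell/d$, and every state has $\Lambda_\ell\le1$. Thus $p(S)\le P\ell/d+1-P$. For $\ell=1$ this gives
\begin{equation}\label{prob}
P\le\frac{d\,(1-p_*)}{d-1}.
\end{equation}
In particular, \emph{exact reciprocation is impossible if $dp_*>1$.}

Allowing a vanishing error does not move the threshold, to leading order. The expectations of a projector in two states differ by at most their trace distance, so $\Lambda_\ell(\psi)\le\ell/d+(1-|\langle\Phi_d\ket\psi|^2)^{1/2}$. We average this, use the concavity of the square root, and choose $S=\{n:p_n>1/d\}$. The mean fidelity $F$ of any protocol without postselection then obeys
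\begin{equation}\label{fid}
1-F\ge\Big[\sum_n\max\Big(p_n-\frac1d,\,0\Big)\Big]^2 .
\end{equation}
If $\nb\to\infty$ with $d/\sqrt{2\pi\nb}\to c>1$, the local limit theorem for the Poisson law shows that the sum tends to
\[
\frac1{\sqrt{2\pi}}\int\max\Big(e^{-u^2/2}-\frac1c,\,0\Big)\,du>0 .
\]

For one e-bit and $\nb\le\ln2$, equation (\ref{prob}) reads $P\le2(1-e^{-\nb})$. When $\delta=0$ this value is approached as follows. Write $\ket\alpha=\sqrt{1-\kappa}\,\ket{f_0}+\sqrt\kappa\,\ket{f_1}$ with unit vectors $f_0,f_1$, where $f_0$ contains the photon numbers divisible by $M$ and $f_1$ contains the rest. At each site flip the incoming atom if $n\not\equiv0\pmod M$, and measure it.

Unequal outcomes occur with probability $2\kappa(1-\kappa)$ and leave the fields in a Bell state. Equal outcomes leave the unnormalized state $(1-\kappa)\ket{f_0f_0}+\kappa\ket{f_1f_1}$. A local filter depending on $n\bmod M$ turns it into a Bell state, adding $2\kappa^2$ to the probability of success. For retrieval, each label is copied to a fresh atom and each field is measured in the basis $(\ket{f_0}\pm\ket{f_1})/\sqrt2$. Altogether $P=2\kappa$, which tends to $2(1-e^{-\nb})$ as $M\to\infty$.

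\subsection*{The number of passes}

Let $\delta=0$, and fix a record $x$ in which cavity $a$ undergoes $\nu$ passes. Expanding each pass by (\ref{cr}), we see that an arbitrary initial state $\ket f$ of this cavity leads to the unnormalized two-field state
\begin{equation}\label{form}
\sum_{j=1}^Je^{i\theta_j\hat n}\ket f\otimes\ket{v_j},\qquad J\le2^\nu .
\end{equation}
The angles $\theta_j$ are distinct modulo $2\pi$. Neither they nor the vectors $v_j$ of cavity $b$ depend on $f$. Let $B_x$ be the matrix with entries $(B_x)_{jl}=\langle v_l\ket{v_j}$.

First take $\ket f=\ket n$. The record then has probability $\|\sum_je^{in\theta_j}v_j\|^2$. Its mean over $0\le n<n_0$ tends to $\Tr B_x$ as $n_0\to\infty$. For each $n$ the probabilities of all records add up to at most one, so Fatou's lemma gives
\begin{equation}\label{trB}
\sum_x\Tr B_x\le1 .
\end{equation}

Now take $\ket f=\ket\alpha$. Suppose that the reciprocation is exact and that $\nu\le k$ for all records. By monotonicity, $\Lambda_1(\Psi_x)\le1/d$ whenever $P_x>0$. Since $J\le d$, this forces $J=d$, and $d\rho_x$ must be the projector onto the span of the states $\ket{\alpha e^{i\theta_j}}$.

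Let $E$ have these linearly independent states as its columns, and let $G=E^\dagger E$. The projector is $EG^{-1}E^\dagger$, while (\ref{form}) gives $P_x\rho_x=EB_xE^\dagger$. Hence $B_x=P_xG^{-1}/d$. We have $\Tr G=d$, and $G\ne I$ because coherent states are never orthogonal. The inequality between the arithmetic and harmonic means of the eigenvalues then gives $\Tr G^{-1}>d$. So $\Tr B_x>P_x$ for every such record, which contradicts (\ref{trB}).

Therefore \emph{for $\delta=0$ and any amplitude, exact reciprocation of $k$ e-bits is impossible if the deposit is limited to $k$ passes through one of the cavities.} The two-pass sequence (\ref{two}) is thus optimal, and so is (\ref{m}) when $2dp_*\le1$.

Equation (\ref{form}) also settles the boundary case $dp_*=1$ for $\delta=0$. Let $n_*=\lfloor\nb\rfloor$ and suppose that the reciprocation is exact. Then $\rho_x\le I/d$, and (\ref{cons}) forces $\bra{n_*}\rho_x\ket{n_*}=1/d$ whenever $P_x>0$. Hence $\ket{n_*}$ is an eigenvector of $\rho_x$. With $v(n)=\sum_je^{in\theta_j}v_j$, this means that $v(n_*)\neq0$ is orthogonal to every other $v(n)$. But by Dirichlet's approximation theorem $v(n)$ returns arbitrarily close to $v(n_*)$, a contradiction. So \emph{for $\delta=0$, exact reciprocation of $k$ e-bits is possible if and only if $2^kp_*<1$.}

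\section{Conclusions}

The lambda-atom interaction of \cite{lvb08} supports entanglement reciprocation that is exact and free of postselection in both directions. Its capacity is set by the largest photon number probability, and grows as $\frac12\log_2(2\pi\nb)$ e-bits up to rounding. Fewer than one photon per cavity is enough for one e-bit. For degenerate levels and $\nb\ge\pi/4$, the only additions to the original scheme are a second pass, single-atom pulses, and a detector that resolves the photon number. Because each site implements an identity channel, the protocols store any state of the atoms, and not only Bell pairs.

All statements refer to the effective Hamiltonian, with lossless cavities and ideal gates and detectors. For $k\ge2$ we use entangling gates among the atoms of a site, and field measurements beyond a single photon count. For $\delta\neq0$ our proof does not bound the length of the balanced sequence, and it leaves undecided the single amplitude at which $2^kp_*=1$.

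\section{Appendix}

We prove that a balanced sequence exists for the Hamiltonian (\ref{ham}) whenever $dp_*<1$. A finite sequence can be prescribed on finitely many photon numbers. We use that freedom to cancel the contribution of all the others.

\medskip\noindent\emph{Step 1: an adjustable target.} Choose $M$ with $1/M+p_*<1/d$. By (\ref{q}) the residue classes modulo $M$ have weights $q_r<1/d$. We first modify the classes so that no proper nonempty collection of them has a total weight that is a multiple of $1/d$.

If some collection has such a weight, move one integer $n$ from a class inside it to a class outside it. Each class is infinite, so $p_n>0$ can be taken small enough that this coincidence disappears, no new one appears, and all weights stay below $1/d$. Finitely many moves remove all coincidences. Let $r(n)$ be the resulting class of $n$, and keep the notation $q_r$ for the new weights.

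As in (\ref{frame}), there are rank-one projectors $Q_r$ with $\sum_rq_rQ_r=I/d$. If a projector $\mathcal P$ commutes with all of them, then $\Tr(\mathcal PQ_r)\in\{0,1\}$ and
\[
\sum_rq_r\Tr(\mathcal PQ_r)=\frac{\Tr\mathcal P}d .
\]
By the choice of classes, $\mathcal P$ is $0$ or $I$. So every Hermitian matrix commuting with all $Q_r$ is a multiple of $I$.

Consider the smooth map
\[
(K_r)_r\longmapsto\sum_rq_re^{K_r}Q_re^{-K_r}-\frac Id
\]
from $\su(d)^M$ to the traceless Hermitian matrices. It vanishes at zero, where its derivative is $(K_r)_r\mapsto\sum_rq_r[K_r,Q_r]$. A traceless Hermitian matrix orthogonal to the range of this derivative commutes with every $Q_r$, and hence is zero. The derivative is therefore onto. By the implicit function theorem there are $\varrho>0$ and continuous functions $K_r(X)$ with
\begin{equation}\label{target}
\sum_rq_re^{K_r(X)}Q_re^{-K_r(X)}=\frac Id+X
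\end{equation}
on the closed ball $\mathcal B$ of traceless Hermitian $X$ with Hilbert--Schmidt norm at most $\varrho$. Fix $\Gamma_r\in\su(d)$ with $Q_r=e^{\Gamma_r}\ket0\bra0e^{-\Gamma_r}$. Then fix $n_0$ with $\sum_{n\ge n_0}p_n\le\varrho/2$.

\medskip\noindent\emph{Step 2: control of the first $n_0$ blocks.} This step follows the polynomial method of ensemble control \cite{li06}. Consider sequences made of gates in $SU(d)$ and passes of the first atom, with $t$ of either sign. Their blocks $(U_n)_{n<n_0}$ form a subgroup $\mathcal G$ of $SU(d)^{n_0}$. Let $\mathfrak g$ be the real span of all $gZg^{-1}$, where $g\in\mathcal G$ and $Z$ generates a pass or a one-parameter group of gates. This space is invariant under conjugation by $\mathcal G$. Differentiating along the curves $ge^{uZ}g^{-1}$ shows that it is a Lie algebra.

It contains the constant tuples $(K)_n$ for all $K\in\su(d)$. Subtracting one of these from the generator of a pass, we see that it contains $(-inA)_n$, where $A=\lambda\sigma_x+\mu\sigma_z\ne0$ acts on the first atom. The set of $K$ with $(nK)_n\in\mathfrak g$ is thus a nonzero ideal of the simple algebra $\su(d)$, and so is all of it. Commutators now give $(n^jK)_n\in\mathfrak g$ for all $j$ and $K$. Polynomial interpolation yields $\mathfrak g=\su(d)^{n_0}$.

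Pick a basis of $\mathfrak g$ of the form $g_iZ_ig_i^{-1}$, and fix a sequence realizing each $g_i$. By the inverse function theorem, the products $\prod_ig_ie^{u_iZ_i}g_i^{-1}$ give a chart of $SU(d)^{n_0}$ around the identity. Every tuple near the identity is therefore realized by a sequence whose parameters $u_i$ depend continuously on the tuple. So does each block of that sequence, including the blocks with $n\ge n_0$.

For $K$ in a bounded subset of $\su(d)^{n_0}$, we realize $e^{K/L}$ in this way for one large integer $L$, and repeat the sequence $L$ times. Applying this to the tuples $(\Gamma_{r(n)})_n$ and $(K_{r(n)}(X))_n$, we obtain sequences $U(X)$, $X\in\mathcal B$, such that every block $U_n(X)$ is continuous in $X$ and
\begin{equation}\label{lift}
U_n(X)=e^{K_{r(n)}(X)}e^{\Gamma_{r(n)}}\qquad(n<n_0).
\end{equation}

\medskip\noindent\emph{Step 3: cancellation of the tail.} By (\ref{target}) and (\ref{lift}),
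\[
\sum_np_nU_n(X)\ket0\bra0U_n(X)^\dagger=\frac Id+X+\mathcal T(X),
\]
where
\[
\mathcal T(X)=\sum_{n\ge n_0}p_n\Big[U_n(X)\ket0\bra0U_n(X)^\dagger-e^{K_{r(n)}(X)}Q_{r(n)}e^{-K_{r(n)}(X)}\Big].
\]
Each bracket is a difference of two rank-one projectors. It is traceless and Hermitian, with Hilbert--Schmidt norm at most $\sqrt2$. The series thus converges uniformly, and $-\mathcal T$ maps $\mathcal B$ continuously into itself. Brouwer's fixed point theorem provides $X\in\mathcal B$ with $X+\mathcal T(X)=0$. The sequence $U(X)$ then satisfies (\ref{bal}) exactly.

\end{document}
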